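\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[lem]{Remark}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\Sc}{\mathbb{S}^1}
\newcommand{\IFS}{\mathrm{IFS}}
\newcommand{\Wloc}{W^{uu}_{loc}}

\begin{document}

\title[A short proof of minimality of strong foliations]{A short proof of the minimality of strong foliations in one-step skew-products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barrientos and Cisneros proved that the strong unstable foliation of a one-step skew-product over a full shift is minimal whenever the fiber, an arbitrary compact metric space, is a strict attractor of the associated iterated function system. We prove this theorem in two short lemmas, without any stability theory in the hyperspace of compact sets, and we show that its converse holds. We also give a direct proof of their theorem that, for circle fibers, both strong foliations are minimal on an open and dense set of robustly transitive skew-products. This proof uses Denjoy's theorem in place of Herman's smooth linearization theorem.
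\end{abstract}

\maketitle

\section{Introduction}

A strongly partially hyperbolic system has two invariant foliations, the \emph{strong stable} and the \emph{strong unstable} one. A foliation is called \emph{minimal} when all its leaves are dense. Minimality of a strong foliation forces transitivity, and it is natural to ask how often a robustly transitive system has this stronger property. In dimension three, Bonatti, D\'iaz and Ures~\cite{BDU02} obtained a minimal strong foliation for an open and dense set of such diffeomorphisms. Pujals and Sambarino~\cite{PS06} found a condition under which minimality survives perturbation, and Nobili~\cite{Nob15} studied the problem for attractors.

Skew-products over a full shift are a model for invariant sets that are not attractors. When the fiber map depends on one symbol only, the strong leaves can be described through an \emph{iterated function system} (IFS), that is, a finite family of maps of the fiber; see Nassiri and Pujals~\cite{NP12} and Homburg and Nassiri~\cite{HN14}. Barrientos and Cisneros~\cite{BC23} showed that minimality of the IFS does not make the strong leaves dense. They found a condition that does, and applied it to generic systems with circle fibers. The purpose of this note is to give simpler proofs of their criterion and of this application.

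\subsection{The criterion for minimality}
Let $\sF=\{f_1,\dots,f_k\}$ be a family of homeomorphisms of a compact metric space $X$, and let $\tau$ be the left shift on $\Sigma_k=\{1,\dots,k\}^{\mathbb Z}$. The \emph{one-step skew-product} $\Phi=\tau\ltimes\sF$ is the homeomorphism
\[
 \Phi(\omega,x)=(\tau(\omega),f_{\omega_0}(x))
\]
of $\Sigma_k\times X$. The local and global strong unstable leaves of $z=(\omega,x)$ are
\[
 \Wloc(z)=\{(\xi,x):\xi_i=\omega_i\text{ for all } i<0\},\qquad
 W^{uu}(z)=\bigcup_{n\ge0}\Phi^n\big(\Wloc(\Phi^{-n}(z))\big).
\]
The global leaves form the foliation $\mathcal F^{uu}(\Phi)$. Replacing $i<0$ by $i\geq0$ and $\Phi$ by $\Phi^{-1}$ gives the strong stable foliation $\mathcal F^{ss}(\Phi)$.

The \emph{Hutchinson operator} of $\sF$ acts on subsets of $X$ by $F(A)=f_1(A)\cup\dots\cup f_k(A)$. The space $X$ is a \emph{strict attractor} of $\sF$ if $F^n(S)\to X$ in the Hausdorff distance for every nonempty compact $S\subset X$.

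\begin{mainthm}[{\cite[Theorem~A]{BC23}}]\label{thmA}
Let $\sF$ be a finite family of homeomorphisms of a compact metric space $X$, and let $\Phi=\tau\ltimes\sF$. If $X$ is a strict attractor of $\sF$, then $\mathcal F^{uu}(\Phi)$ is minimal.
\end{mainthm}

The difficulty is one of uniformity. The $n$-th piece of a leaf projects onto a set $F^n(\{y_n\})$ in which $y_n$ moves with $n$, whereas the hypothesis concerns a fixed initial set. In~\cite{BC23} this is overcome by first proving a stability theorem for continuous monotone maps of the hyperspace of $X$, through a nested construction of open families of compact sets. Uniform convergence is deduced from stability and is then combined with an explicit decomposition of the leaves.

Our proof stays in $X$. One application of Baire's theorem and one finite subcover give the uniformity (Lemma~\ref{lem:baire}). A point of the leaf in a prescribed open set is then written down (Lemma~\ref{lem:leaf}). These two paragraphs are the whole proof. The same language shows that the criterion is also necessary (Proposition~\ref{prop:converse}).

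\subsection{Genericity for circle fibers}
Let $\IFS^r_k(\Sc)$ be the space of families of $k$ orientation-preserving $C^r$ diffeomorphisms of $\Sc=\mathbb R/\mathbb Z$, with the $C^r$ topology. None of the properties in our statements depends on the order of the maps. Let $\mathrm S^r_k(\Sc)$ be the corresponding space of skew-products. A skew-product is \emph{transitive} if it has a dense orbit, and $\mathrm{SRT}^r_k(\Sc)$ denotes the interior of the set of transitive maps in $\mathrm S^r_k(\Sc)$.

\begin{mainthm}[{\cite[Theorem~B]{BC23}}]\label{thmB}
Let $k\geq2$ and $1\le r\le\infty$. There is an open set $\mathcal R\subset\mathrm{SRT}^r_k(\Sc)$ on which both strong foliations are minimal, and whose closure contains every transitive map of $\mathrm S^r_k(\Sc)$. In particular, $\mathcal R$ is dense in $\mathrm{SRT}^r_k(\Sc)$.
\end{mainthm}

\subsection{Exact iterated function systems}
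Both proofs go through one property. The family $\sF$ is \emph{exact} if every nonempty open $U\subset X$ satisfies $F^n(U)=X$ for some $n$. We write $\sF^{-1}=\{f_1^{-1},\dots,f_k^{-1}\}$.

Lemma~\ref{lem:baire} says that $\sF^{-1}$ is exact when $X$ is a strict attractor of $\sF$. This statement is known. It is equivalent to the IFS case of~\cite[Proposition~2.9]{BC23}, and Sarizadeh~\cite[Theorem~A(v)]{Sar24} formulates it in terms of exactness; see Remark~\ref{rem:sar} about his proof. It also follows from the equicontinuity theorem of Strobin and Szuca~\cite{SS26}, who treat the case where $X$ itself is the attractor in a separate lemma. We have not compared our argument with their proof of that lemma, and we claim no priority for the use of Baire's theorem here. The pattern is that of the Banach--Steinhaus theorem, and the nested construction of~\cite{BC23} is itself an argument of Baire type, carried out in the hyperspace.

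Theorem~\ref{thmB} comes from the following form of~\cite[Theorem~E]{BC23}. Here $\sF$ is called \emph{transitive} if $\bigcup_{n\geq1}F^n(U)$ is dense for every nonempty open set $U$.

\begin{mainthm}\label{thmC}
Let $k\geq2$ and $1\le r\le\infty$. Let $\mathcal W$ be the interior of the set of $\sG\in\IFS^r_k(\Sc)$ such that $\sG$ and $\sG^{-1}$ are exact. Then every transitive family in $\IFS^r_k(\Sc)$ lies in the closure of $\mathcal W$.
\end{mainthm}

The proof in~\cite{BC23} quotes a criterion for strict attractors from~\cite{BGMS17} and the genericity theorem of Kleptsyn, Kudryashov and Okunev~\cite{KKO18}, which in turn uses Herman's theorem~\cite{Her79}. We use none of these three results, but we keep the plan of~\cite{KKO18}: rotate the generators, and use a backward stationary measure to detect a change of rotation number. There are two simplifications. First, we take the measure stationary for randomly rotated generators. It then has full support, and a choice of one letter at a time replaces the estimates of expectations along pseudo-orbits. Second, we obtain expansion from a distortion estimate, so that a topological conjugacy to a rotation is enough.

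\subsection{Organization of the paper}
Section~\ref{sec:attr} relates strict attractors to exactness. Section~\ref{sec:circle} deals with the circle and proves Theorem~\ref{thmC}. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{sec:skew}. For Theorem~\ref{thmA}, only Lemmas~\ref{lem:baire} and~\ref{lem:leaf} need to be read.

\section{Strict attractors and exactness of IFSs}\label{sec:attr}

For a word $\sigma=\sigma_1\dots\sigma_n$ in the alphabet $\{1,\dots,k\}$, put $f_\sigma=f_{\sigma_n}\circ\dots\circ f_{\sigma_1}$. Let $F_-$ be the Hutchinson operator of $\sF^{-1}$, so that
\[
 F_-^n(A)=\{y\in X: f_\sigma(y)\in A\text{ for some word $\sigma$ of length $n$}\}.
\]
This set is open if $A$ is open, and closed if $A$ is closed.

\begin{lem}\label{lem:baire}
If $X$ is a strict attractor of $\sF$, then $\sF^{-1}$ is exact.
\end{lem}

\begin{proof}
If $A\subset X$ has nonempty interior, then each $y\in X$ lies in $F_-^n(A)$ for all large $n$, because $F^n(\{y\})\to X$. Given a nonempty open set $U$, take a closed ball $B\subset U$ of positive radius. The closed sets $\bigcap_{n\geq N}F_-^n(B)$, $N\geq1$, cover $X$. By Baire's theorem, there are $N$ and a nonempty open set $V$ with
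\[
 V\subset F_-^n(B)\quad\text{for all } n\geq N.
\]
The open sets $F_-^j(V)$, $j\geq 0$, also cover $X$. By compactness, for some $M$,
\[
 X=\bigcup_{j=0}^M F_-^j(V)\subset\bigcup_{j=0}^M F_-^j\big(F_-^{N+M-j}(B)\big)\subset F_-^{N+M}(U).\qedhere
\]
\end{proof}

\begin{obs}\label{rem:sar}
A proof by compactness alone is proposed in~\cite[Theorem~A]{Sar24}. It rests on item~(iii) of that theorem. There a set $K\neq X$ is obtained as a limit of sets $F^{n_j}(K_j)$ with $n_j\to\infty$, and this is said to contradict $F^n(K)\to X$. That step needs a further argument, since it fails for general continuous maps of compact spaces. For a circle homeomorphism with exactly one fixed point, all orbits converge to that point, and yet every point is an $n$-th image for every $n$.
\end{obs}

\section{Exactness near transitive circle IFSs}\label{sec:circle}

All circle maps in this section preserve orientation. We fix lifts of the generators to $\mathbb R$ and denote them by the same letters. We write $\rho(f)$ for the translation number of a lift $f$, and $|J|$ for the length of an arc $J$. We use the following classical facts; see~\cite[\S11.1 and \S12.1]{KH95} and~\cite[Chapter~I]{MS93}.
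\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The number $\rho(f)$ depends continuously on $f$ in the $C^0$ topology, and $|\rho(f)-f(0)|\le1$. If $\rho(f)$ is irrational and $f^-<f<f^+$ pointwise, then $\rho(f^-)<\rho(f)<\rho(f^+)$.
\item\label{F2} (Denjoy) A $C^2$ circle diffeomorphism with irrational rotation number $\alpha$ is topologically conjugate to the rotation by $\alpha$.
\item\label{F3} The $C^\infty$ Morse--Smale diffeomorphisms are dense among $C^r$ circle diffeomorphisms. Each has a hyperbolic attracting and a hyperbolic repelling periodic point.
\end{enumerate}

\subsection{Irrational rotation numbers}
The next lemma is a version of results in~\cite[\S5]{KKO18}. Let $f_{\sigma,s}$ be the composition of the maps $f_i+s$ along the word $\sigma$.

\begin{lem}\label{lem:rot}
Let $\sF\in\IFS^r_k(\Sc)$ be transitive and let $t>0$. Then $\rho(f_{\sigma,s})$ is irrational for some word $\sigma$ and some $s\in[-2t,2t]$.
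\end{lem}

\begin{proof}
Choose $i\in\{1,\dots,k\}$ and $s\in[-t,t]$ uniformly and independently. By the Krylov--Bogolyubov theorem, the random map $(f_i+s)^{-1}$ has a stationary probability measure $\mu$ on $\Sc$. That is, for all Borel sets $A$,
\begin{equation}\label{eq:stat}
 \mu(A)=\frac1{2tk}\sum_{i=1}^k\int_{-t}^t\mu\big(f_i(A)+s\big)\,ds.
\end{equation}
Let $O$ be the complement of the support of $\mu$. By~\eqref{eq:stat}, the open set $f_i(O)+s$ lies in $O$ for almost every $s\in[-t,t]$. Hence $f_i(O)+(-t,t)\subset O$ for every $i$. If $O$ were nonempty, it would be dense by transitivity. Then $f_1(O)$ would be dense and $O=\Sc$, which is absurd. So $\mu$ has full support.

Lift $\mu$ to a $1$-periodic measure on $\mathbb R$. It still satisfies~\eqref{eq:stat}, and there is $c>0$ such that $\mu((x,x+t))\geq c$ for all $x$. Given $a\le b$, equation~\eqref{eq:stat} provides $i$ and $s\in[-t,t]$ with $\mu([f_i(a)+s,f_i(b)+s])\geq\mu([a,b])$. For this $i$,
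\[
 \mu\big([f_i(a)-2t,\,f_i(b)+2t]\big)\geq\mu([a,b])+c.
\]
Starting from $a=b=0$ and repeating this step, we find a word $\sigma$ such that the interval $[f_{\sigma,-2t}(0),f_{\sigma,2t}(0)]$ has measure greater than $3$, and hence length greater than $2$. By~\ref{F1}, the continuous function $s\mapsto\rho(f_{\sigma,s})$ is not constant on $[-2t,2t]$. It therefore takes an irrational value.
\end{proof}

\subsection{Expansion and robust exactness}
The following lemma takes the place of smooth linearization. It is an application of the usual distortion estimate of Denjoy theory.

\begin{lem}\label{lem:exp}
Let $g$ and $h$ be $C^2$ circle diffeomorphisms. Suppose that $g$ has a fixed point $p$ with $g'(p)>1$, and that $h$ has irrational rotation number $\alpha$. Then for every $x\in\Sc$ there are $m,j\geq0$ with $(g^m\circ h^j)'(x)>2$.
\end{lem}

\begin{proof}
Fix $\lambda>1$ and a small $\delta>0$ such that $g'\geq\lambda$ on $[p-\delta,p+\delta]$. By~\ref{F2}, there is a homeomorphism $\phi$ with $\phi\circ h=\phi+\alpha$ and $\phi(x)=0$. Take a reduced fraction $a/q$ with $q>6$ and $|\alpha-a/q|<q^{-2}$, and put $J=\phi^{-1}([-2/q,2/q])$. For $0\le j<q$, the point $j\alpha$ is at distance less than $1/q$ from $ja/q$, and $ja/q$ runs once through the multiples of $1/q$ in $\Sc$. Hence the arcs $h^j(J)$, $0\le j<q$, cover every point at least once and at most six times.

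Choose $j<q$ with $p\in h^j(J)$. The map $g$ stretches by a factor of at least $\lambda$ every arc that contains $p$ and is shorter than $\delta$. So there is a least $m\geq0$ with $|g^m(h^j(J))|\geq\delta$, and
\[
 \sum_{i=0}^{j-1}|h^i(J)|+\sum_{i=0}^{m-1}|g^i(h^j(J))|\le C:=6+\frac{\delta\lambda}{\lambda-1}.
\]
Let $L$ be a Lipschitz constant for $\log g'$ and $\log h'$. By the chain rule, $\log(g^m\circ h^j)'$ oscillates by at most $LC$ on $J$. The mean value theorem gives $(g^m\circ h^j)'(x)\geq e^{-LC}\delta/|J|$. By Dirichlet's theorem $q$ can be taken arbitrarily large, and $|J|\to0$ as $q\to\infty$.
\end{proof}

In the next proof, the use of a repelling point to equalize the lengths of words follows~\cite[Theorem~D]{Sar24}. The use of expansion to obtain robustness follows~\cite{BFMS17}.

\begin{lem}\label{lem:robust}
Suppose that the semigroup generated by $\sG\in\IFS^1_k(\Sc)$ contains maps $g$ and $h$ as in Lemma~\ref{lem:exp}. Then every family sufficiently $C^1$ close to $\sG$ is exact.
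\end{lem}

\begin{proof}
We first show that $\sG$ is exact. Denote its Hutchinson operator by $G$. Passing to powers, we may assume that $g$ and $h$ are given by words of the same length $\ell$. Let $U$ be a nonempty open set. By~\ref{F2}, $p\in h^a(U)$ for some $a\geq0$. A small open arc $V$ around $p$ satisfies $V\subset h^a(U)$ and $V\subset g(V)$. By~\ref{F2} again, for some $n$,
\[
 \Sc=\bigcup_{j=0}^n h^j(V)\subset\bigcup_{j=0}^n h^j\circ g^{n-j}\circ h^a(U)\subset G^{\ell(n+a)}(U).
\]

By Lemma~\ref{lem:exp}, the circle is covered by the interiors of finitely many closed arcs, on each of which some composition $g_\sigma$ of the generators has derivative greater than $2$. Let $\varepsilon>0$ be a Lebesgue number of this cover. Fix finitely many open arcs $I$ such that every arc of length at least $\varepsilon$ contains one of them. For each $I$, fix $n_I$ with $G^{n_I}(I)=\Sc$.

These finitely many derivative bounds and finite covers by open arcs persist under small $C^1$ perturbations of $\sG$. For a perturbed family, an open arc can therefore be doubled in length repeatedly until its length is at least $\varepsilon$. It then contains some $I$, and its images under the words of length $n_I$ cover $\Sc$. So the perturbed family is exact.
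\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $\mathcal U$ be an open neighborhood of a transitive family. By Lemma~\ref{lem:rot}, there are $\sF\in\mathcal U$ and a word $\sigma$ with $\rho(f_\sigma)$ irrational. Since $k\geq2$, we may relabel the maps so that $\sigma$ contains the letter $2$. Consider the families
\[
 \{f_1,\ f_2+u,\ f_3,\dots,f_k\},\qquad |u|\le\varepsilon.
\]
For small $\varepsilon>0$ they all lie in $\mathcal U$. By~\ref{F1}, the compositions along $\sigma$ for $u=-\varepsilon$ and $u=\varepsilon$ have different translation numbers. Both facts remain true when the $f_i$ are replaced by sufficiently close $C^\infty$ Morse--Smale diffeomorphisms, which exist by~\ref{F3}. After this replacement, a suitable $u$ gives a $C^\infty$ family $\sG\in\mathcal U$ such that $g_1$ is Morse--Smale and $\rho(g_\sigma)$ is irrational.

For some $q\geq 1$, each of $g_1^q$ and $g_1^{-q}$ has a fixed point with derivative greater than $1$. Lemma~\ref{lem:robust} thus applies to $\sG$ with the pair $g_1^q,g_\sigma$, and to $\sG^{-1}$ with the pair $g_1^{-q},g_\sigma^{-1}$. Since inversion is continuous in the $C^1$ topology, $\sG\in\mathcal W$.
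\end{proof}

\section{Strong foliations of the skew-product}\label{sec:skew}

\subsection{Minimality}
As in Theorem~\ref{thmA}, let $\sF$ be a finite family of homeomorphisms of a compact metric space $X$, and let $\Phi=\tau\ltimes\sF$.

\begin{lem}\label{lem:leaf}
Suppose that $\sF^{-1}$ is exact. For every nonempty open $O\subset\Sigma_k\times X$ there is $n\geq1$ such that $\Phi^n(\Wloc(z))$ meets $O$ for all $z\in\Sigma_k\times X$. In particular, $\mathcal F^{uu}(\Phi)$ is minimal.
\end{lem}

\begin{proof}
The set $O$ contains $\{\xi:\xi_i=\eta_i\text{ for }|i|\le\ell\}\times U$ for some $\eta\in\Sigma_k$, $\ell\geq1$ and nonempty open $U\subset X$. Put $\alpha=\eta_{-\ell}\dots\eta_{-1}$, choose $m$ with $F_-^m(f_\alpha^{-1}(U))=X$, and let $n=m+\ell$. Given $z=(\omega,y)$, there is a word $\beta$ of length $m$ with $f_\alpha(f_\beta(y))\in U$. Define $\xi\in\Sigma_k$ by
\[
 \xi_i=\omega_i\ \text{ for } i<0,\qquad \xi_0\xi_1\xi_2\ldots=\beta\,\eta_{-\ell}\,\eta_{-\ell+1}\,\eta_{-\ell+2}\ldots
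\]
Then $(\xi,y)\in\Wloc(z)$ and $\Phi^n(\xi,y)=\big(\tau^n(\xi),f_\alpha(f_\beta(y))\big)\in O$. Applying this to $\Phi^{-n}(z)$ in place of $z$ shows that $W^{uu}(z)$ meets $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Combine Lemmas~\ref{lem:baire} and~\ref{lem:leaf}.
\end{proof}

The hypothesis of Theorem~\ref{thmA} cannot be weakened.

\begin{prop}\label{prop:converse}
If $\mathcal F^{uu}(\Phi)$ is minimal, then $X$ is a strict attractor of $\sF$.
\end{prop}

\begin{proof}
Let $U\subset X$ be nonempty and open, and put $O_n=\Phi^n(\Sigma_k\times F_-^n(U))$. These open sets increase with $n$, because $\Phi^{-1}(\Sigma_k\times A)\subset\Sigma_k\times F_-(A)$ for every $A\subset X$. A point $z$ lies in $O_n$ exactly when $\Phi^n(\Wloc(\Phi^{-n}(z)))$ meets $\Sigma_k\times U$. By minimality, the $O_n$ cover $\Sigma_k\times X$. By compactness, $F_-^n(U)=X$ for all large $n$. For these $n$, the set $F^n(S)$ meets $U$ for every nonempty $S$. Letting $U$ run through finite covers of $X$ by arbitrarily small balls, we get $F^n(S)\to X$ for every nonempty compact $S$.
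\end{proof}

\subsection{Genericity}
The compact metric space $\Sigma_k\times\Sc$ has no isolated points. Hence a homeomorphism of it is transitive if and only if, for all nonempty open sets $O'$ and $O$, some positive iterate of $O'$ meets $O$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $\mathcal R$ be the open set $\{\tau\ltimes\sF:\sF\in\mathcal W\}$, and take $\Phi=\tau\ltimes\sF\in\mathcal R$. By Lemma~\ref{lem:leaf}, both $\Phi$ and $\tau\ltimes\sF^{-1}$ have a minimal strong unstable foliation. As noted in~\cite{BC23}, the involution $((\omega_i)_i,x)\mapsto((\omega_{-i-1})_i,x)$ conjugates $\tau\ltimes\sF^{-1}$ to $\Phi^{-1}$ and exchanges the local strong unstable and stable leaves. So $\mathcal F^{ss}(\Phi)$ is minimal too.

To see that $\Phi$ is transitive, let $O'$ and $O$ be nonempty open sets and take $z=(\omega,x)\in O'$. For large $j$,
\[
 \Phi^{-j}\big(\Wloc(\Phi^j(z))\big)=\{(\xi,x):\xi_i=\omega_i\text{ for all } i<j\}\subset O'.
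\]
With $n$ as in Lemma~\ref{lem:leaf}, it follows that $\Phi^{n+j}(O')$ meets $O$. Since $\mathcal R$ is open, $\mathcal R\subset\mathrm{SRT}^r_k(\Sc)$.

Finally, let $\Psi=\tau\ltimes\sG\in\mathrm S^r_k(\Sc)$ be transitive. Considering open sets of the form $\Sigma_k\times U$, we see that $\sG$ is transitive. By Theorem~\ref{thmC}, $\Psi$ lies in the closure of $\mathcal R$.
\end{proof}

\end{document}
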